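\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\LL{\mathcal{L}}

\begin{document}

\title{Local Survival of the Contact Process on Periodic Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2018 Jiang et al.\ stated that the critical value for local survival on the $(a_1,\ldots,a_k,n)$ tree, with $\max_i a_i\le n^{1-\ep}$ and $a_1\cdots a_k=n^b$, is asymptotic to $\sqrt{c(\log n)/n}$ with $c=(k-b)/2$. The formula is false for some degree sequences, and Huang and Durrett later changed it in a corrigendum. We give a short, self-contained proof that covers every sequence for which it is true, including the $(1,n)$ tree. The lower bound is one supermartingale. The upper bound is one generator computation and two applications of independence. The same tools show that the formula fails for all other sequences, and give the right constant when the last $a_i$ different from 1 tends to infinity.
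\end{abstract}

\section{Introduction}

In the contact process $\xi_t$ on a graph, each infected vertex recovers at rate 1 and infects each of its neighbors at rate $\lambda$. The model is due to Harris \cite{Har}, and \cite{Lig} is the standard reference. Starting from a single infected vertex $o$, the critical value for local survival is
$$
\lambda_2=\inf\{\lambda: P(o\in\xi_t\hbox{ for arbitrarily large }t)>0\}.
$$
It does not depend on $o$. Pemantle \cite{Pem} discovered that on trees $\lambda_2$ can exceed the critical value for global survival, and he gave the first bounds for periodic trees. Huang \cite{Hua} showed that the two values differ on all periodic trees with branching. Fernley \cite{Fer} recently found the asymptotics of $\lambda_2$ when the degrees are large and comparable. Our subject is the case in which one degree is much larger than the rest.

In the $(a_1,\ldots,a_k,n)$ tree every vertex $x$ has one parent and a height $\ell(x)$, which increases by 1 from parent to child. The numbers of children at successive heights repeat the pattern $a_1,\ldots,a_k,n$. A vertex in position $i\le k$ of the pattern has \emph{type} $i$, and a vertex with $n$ children is a \emph{hub}. Our lower bounds on $\lambda_2$ are proved on the whole tree and our upper bounds on the descendants of one vertex, so the results also hold for rooted trees.

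\subsection{Results for $\lambda_2$}

The two main results of Jiang et al.\ \cite{J} are the following theorem and its extension to longer periods.

\begin{theorem}\label{one}
For the $(1,n)$ tree, $\lambda_2\sim\sqrt{(\log n)/2n}$ as $n\to\infty$.
\end{theorem}

For the extension, fix $k\ge1$ and $\ep>0$, and suppose that
$$
A=\max_i a_i\le n^{1-\ep},\qquad a_1\cdots a_k=n^{b+o(1)}.
$$
Each hub has $N=na_1\cdots a_k$ hubs at distance $k+1$ below it. It may also have other hubs close by at its own height, which we call its \emph{cousins}. Let $r$ be the last index with $a_r\ge2$, and let $j=k+1-r$. The nearest cousins are then $a_r-1$ hubs at distance $2j$. By passing to subsequences we may assume that $r$ is fixed, that $a_r=n^{\alpha+o(1)}$, and that $a_r$ is either constant or tends to infinity. Put
$$
c=\frac{k-b}{2},\qquad \gamma=j-\alpha,
$$
with $\gamma=\infty$ if all the $a_i$ equal 1.

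\begin{theorem}\label{main}
If $c\le\gamma$, then $\lambda_2\sim\sqrt{c(\log n)/n}$ as $n\to\infty$.
\end{theorem}

\noindent
The condition holds for every tree of period two, for the $(1,\ldots,1,n)$ trees, and whenever $r\le(k+1)/2$. In particular Theorem \ref{one} is a special case.

In \cite{J}, and in the published version by Huang and Durrett \cite{HD}, the conclusion is stated without the condition $c\le\gamma$. We do not prove that statement, because it is false. The lower bound in those papers counts only the hubs at distance $k+1$ and overlooks the cousins. The next result shows that Theorem \ref{main} contains every case in which the formula holds.

\begin{theorem}\label{rest}
Suppose that $\gamma<c$.

\noindent
(i) If $a_r\to\infty$, then $\lambda_2\sim\sqrt{\gamma(\log n)/n}$.

\noindent
(ii) If $a_r$ is constant, then
$$
\gamma<\liminf_{n\to\infty}\frac{n\lambda_2^2}{\log n}\le\limsup_{n\to\infty}\frac{n\lambda_2^2}{\log n}\le\frac{c+\gamma}{2}<c.
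$$
\end{theorem}

\noindent
For example, the $(1,\lfloor\sqrt n\rfloor,n)$ tree has $c=3/4$, but its constant is $1/2$. The $(1,1,2,n)$ tree has $c=3/2$ and $\gamma=1$, and the proof shows that its constant is $5/4$. We do not determine the constant for all the trees in (ii).

Huang and Durrett found an error in \cite{HD} and changed the theorem in \cite{HDc}. We have not seen the body of that note and quote its constant from memory as $\min\{c,\gamma\}$, so we claim no priority for the value in (i). Part (ii) shows that this value requires $a_r\to\infty$ when $\gamma<c$.

\subsection{The method and its sources}

Here is where the constants come from. If $\lambda=\sqrt{s(\log n)/n}$, a hub and its children keep the infection for a time of about $e^{\lambda^2n}=n^s$. A trip to one of the $N$ hubs below and back is worthwhile when $N(n^s\lambda^{k+1})^2>1$, that is, when $s>c$. Cousins sustain each other when $n^sa_r\lambda^{2j}>1$, that is, when $s>\gamma$. This picture, apart from the cousins, is the one in \cite{J}. The merging of nearby hubs is also the theme of M\'enard and Singh \cite{MS}.

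For the lower bound, \cite{J,HD} estimate the extinction time on a finite tree and then build a branching random walk of frozen particles. We replace both steps by an explicit function $V_h$ for each hub, and sum these functions with the weights that Pemantle \cite{Pem} used on homogeneous trees.

For the upper bound, \cite{J,HD} use an auxiliary chain for the star, separate estimates for ignition, survival and pushing, and a second moment computation. We need only one-time probabilities bounded away from 0. An exponential function of the number of infected leaves appears in \cite{J}, following Chatterjee and Durrett \cite{CD}. Giving it one more factor, for the hub, lets us apply it to the contact process itself and obtain ignition and survival together. The last step, Lemma \ref{return}, is a version of Pemantle's recursion in the proof of Theorem 2.2(vi) of \cite{Pem}; see also \cite{SS}. Beyond the graphical representation, we use no result from these papers without proving it.

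Theorems \ref{one} and \ref{main} are proved in Section \ref{sec:main}. Theorem \ref{rest} is proved in Section \ref{sec:rest}, which is not needed for the other two.

\section{Proof of Theorems \ref{one} and \ref{main}}\label{sec:main}

Throughout, $\lambda=\sqrt{s(\log n)/n}$ with $s>0$ fixed, $n$ is large, and $C$ denotes constants that do not depend on $n$. We write $\LL$ for the generator and $1_x$ for the indicator that $x$ is infected.

\subsection{Lower bound}\label{sec:lower}

We show that there is no local survival if $s<\min\{c,\gamma\}$. Let
$$
\beta=\lambda\log n,\qquad \delta=\frac{2}{\log n},\qquad \nu=\frac{(n+1)\lambda^2}{(1-\delta)^2},
$$
so that $e^\nu=n^{s+o(1)}$. For a hub $h$, let $U_h$ be the finite set of non-hubs that are not separated from $h$ by another hub. Write $h'\approx h$ if $h'\ne h$ is a hub and no hub lies between the two. Define
$$
Y_h=\frac{\lambda}{1-\delta}\sum_{x\in U_h}\beta^{d(x,h)-1}1_x,\qquad
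\phi_h=(1-1_h)e^{-Y_h},\qquad
I_h=\sum_{h'\approx h}\beta^{d(h,h')}1_{h'}.
$$
One can think of $\phi_h$ as the chance that the infection now near $h$ never reaches it, and of $I_h$ as the input from other hubs.

\begin{lemma}\label{drift}
The function $V_h=e^\nu(1-\phi_h)+Y_h$ satisfies $\LL V_h\le-\frac12 1_h+2e^\nu I_h$.
\end{lemma}

\begin{proof}
Recoveries contribute $-Y_h$ to $\LL Y_h$. A vertex of $U_h$ has one neighbor closer to $h$ and at most $A$ that are farther. Since $\lambda(\beta^{-1}+A\beta)\le\delta$, infections sent from $U_h$ contribute at most $\delta Y_h$. Those sent from $h$ contribute at most $(n+1)\lambda^2/(1-\delta)=(1-\delta)\nu$. A hub $h'\approx h$ has one neighbor in $U_h$, so when infected it contributes at most $\lambda^2\beta^{d(h,h')-2}/(1-\delta)\le\beta^{d(h,h')}$. Hence
\beq\label{LY}
\LL Y_h\le(1-\delta)(\nu1_h-Y_h)+I_h.
\eeq

If $h$ is infected, only its recovery changes $\phi_h$, and $\LL\phi_h=e^{-Y_h}$. If $h$ is healthy, it becomes infected at rate at most $(1-\delta)Y_h$, and this sends $\phi_h$ to 0. Since $e^y-1\ge y$, the other jumps contribute at least $-\phi_h\LL Y_h$. By \eqref{LY}, in both cases
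\beq\label{Lphi}
\LL\phi_h\ge1_he^{-Y_h}-\phi_hI_h.
\eeq
Combining \eqref{LY} and \eqref{Lphi} gives
$$
\LL V_h\le-1_h\left[e^{\nu-Y_h}-(1-\delta)(\nu-Y_h)\right]+(e^\nu+1)I_h.
$$
The bracket is at least $1/2$, because for all real $y$
\beq\label{convex}
e^y-(1-\delta)y\ge(1-\delta)(e^y-y)\ge1/2.
\eeq
This proves the lemma.
\end{proof}

Let $\rho(h)=N^{-\ell(h)/(2k+2)}$ and $W=\sum_h\rho(h)V_h$. On finite configurations this is a finite sum of nonnegative terms. The hubs $h'\approx h$ are the $N$ below $h$, the one above it, and its cousins. Grouping the cousins by the type $i$ of the common ancestor, we get $\sum_h\rho(h)I_h=\sigma\sum_h\rho(h)1_h$, where
\beq\label{sigma}
\sigma=2\sqrt N\beta^{k+1}+\sum_{i=1}^k(a_i-1)a_{i+1}\cdots a_k\,\beta^{2(k+1-i)}.
\eeq
The first term is $n^{-c+o(1)}$. In the sum, the terms with $i>r$ vanish, the term $i=r$ is $n^{-\gamma+o(1)}$, and those with $i<r$ are at most $n^{-\gamma-\ep+o(1)}$. So if $s<\min\{c,\gamma\}$, then $e^\nu\sigma\to0$, and for any hub $o$
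$$
\LL W\le\left(-\tfrac12+2e^\nu\sigma\right)\sum_h\rho(h)1_h\le-\tfrac14\rho(o)1_o.
$$
Apply Dynkin's formula up to the time the infection leaves a ball, and let the radius tend to infinity. This gives
$$
\int_0^\infty P(o\in\xi_t)\,dt\le 4W(\{o\})/\rho(o)<\infty.
$$
The integral is also the expected number of recoveries at $o$. Thus $o$ is eventually healthy forever, almost surely. \qed

\subsection{Upper bound}\label{sec:upper}

We show that there is local survival if $s>c$. A \emph{star} is a hub together with $n-1$ of its children, called leaves. One child is left out so that it can be used to leave the star. Fix a small $\kappa\in(0,1/4]$ and put
$$
\bar s=(1-3\kappa)s,\qquad K=n^{-\bar s},\qquad T=\lfloor1/(4K)\rfloor,\qquad \theta=\frac{1}{1+(1-\kappa)\lambda}.
$$
For a star with hub $h$ and $J$ infected leaves, let $\psi=\kappa^{1_h}\theta^J$.

\begin{lemma}\label{star}
For the contact process on a star, $\LL\psi\le(K-\psi)1_h$. If $\xi_0=\{h\}$, then $P(h\in\xi_t)\ge1/4$ for all $t\le T$.
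\end{lemma}

\begin{proof}
If $h$ is healthy, $\LL\psi=J\psi[\theta^{-1}-1-(1-\kappa)\lambda]=0$. If $h$ is infected, adding the three kinds of jump gives
$$
\LL\psi=(1-\kappa)\psi\left[\kappa^{-1}+\lambda J-\theta\lambda^2(n-1-J)\right].
$$
When $J\le(1-\kappa)\lambda n$, the bracket is at most $\kappa^{-1}-(\kappa-o(1))\lambda^2n\to-\infty$, so $\LL\psi\le-\psi$. For larger $J$ we have $\lambda J>(1-\kappa)s\log n$, so
$$
\LL\psi+\psi\le(1+\lambda J)\theta^J\le e^{-(1-2\kappa)\lambda J}\le K.
$$
This proves the first claim, and it follows that $E\psi(\xi_t)\le\kappa+Kt\le1/2$ for $t\le T$.

Let $g(t)=P(h\in\xi_t)$. The hub is reinfected at rate $\lambda J$, and $1-\psi\le1_h+\lambda J(1-1_h)$. Therefore
\beq\label{ode}
g'(t)+2g(t)\ge1-E\psi(\xi_t).
\eeq
The right side is at least $1/2$ on $[0,T]$ and $g(0)=1$, so $g\ge1/4$ there.
\end{proof}

We now use the graphical representation, with recovery marks at rate 1 on each vertex and arrows at rate $\lambda$ on each directed edge. Write $(x,u)\to(y,t)$ if there is an infection path from $x$ at time $u$ to $y$ at time $t$. By reversing time, $(x,0)\to(y,t)$ and $(y,0)\to(x,t)$ have the same probability.

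\begin{lemma}\label{push}
Let $x$ and $y$ be joined by a path $\pi$ of fixed length $d$, and let $\tau$ be a positive integer. Suppose that for each $t\le\tau$ the events $\{(x,0)\to(x,t)$ without using an edge of $\pi\}$ and $\{(y,0)\to(y,t)\}$ each have probability at least $g$. Then
$$
P((x,0)\to(y,\tau))\ge C^{-1}g^2\min\{1,\tau\lambda^d\}.
$$
\end{lemma}

\begin{proof}
Cut $[i-1,i]$ into $d$ equal parts. Call $i$ \emph{open} if, for each $l\le d$, the $l$th edge of $\pi$ has an arrow toward $y$ during the $l$th part. Different $i$ are open independently, with probability $(1-e^{-\lambda/d})^d$. So some $i\le\tau$ is open with probability at least $C^{-1}\min\{1,\tau\lambda^d\}$.

The event that $i$ is the first open index depends only on the arrows of $\pi$ before time $i$. Given this event, the following three are independent and keep their probabilities: $(x,0)\to(x,i-1)$ without using an edge of $\pi$; there is no recovery mark on $\pi$ during $[i-1,i]$; and $(y,i)\to(y,\tau)$. They all occur with probability at least $g^2e^{-(d+1)}$, and then $(x,0)\to(y,\tau)$.
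\end{proof}

\begin{lemma}\label{return}
Suppose that a graph $G$ with a marked vertex $o$ contains $M$ vertex-disjoint copies $(G_i,o_i)$ of $(G,o)$. If $P((o,0)\to(o_i,\tau))\ge p$ for all $i$ and some $\tau>0$, and $Mp^2>1$, then the contact process on $G$ survives locally.
\end{lemma}

\begin{proof}
Let $f(t)=P((o,0)\to(o,t))$. The $M$ events $\{(o_i,\tau)\to(o_i,\tau+t)$ inside $G_i\}$ are independent, and each has probability $f(t)$. Condition on $i$ being the first index for which this event occurs. The events $(o,0)\to(o_i,\tau)$ and $(o_i,\tau+t)\to(o,2\tau+t)$ involve other time intervals, so both occur with conditional probability at least $p^2$. Hence
$$
f(t+2\tau)\ge H(f(t)),\qquad\hbox{where } H(u)=p^2\left(1-(1-u)^M\right).
$$
The function $H$ is increasing, with $H(0)=0$ and $H'(0)>1$, so $H(u_0)\ge u_0$ for some $u_0\in(0,1)$. Since $f(0)=1$, induction gives $f(2l\tau)\ge u_0$ for all integers $l\ge0$. Thus $o$ is infected at infinitely many of these times with probability at least $u_0$.
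\end{proof}

To finish, let $s>c$ and choose $\kappa$ so that $\bar s>c$. Let $G$ consist of a hub $o$ and its descendants, and let $o_1,\ldots,o_N$ be the hubs at distance $k+1$ below $o$. By Lemmas \ref{star} and \ref{push}, the event $(o,0)\to(o_i,T)$ has probability at least $p=C^{-1}\min\{1,T\lambda^{k+1}\}$. Now
$$
Np^2=C^{-2}\min\{N,\,n^{2(\bar s-c)+o(1)}\}\to\infty,
$$
so Lemma \ref{return} gives local survival. Together with Section \ref{sec:lower} and monotonicity in $\lambda$, this proves Theorems \ref{one} and \ref{main}. \qed

\section{Proof of Theorem \ref{rest}}\label{sec:rest}

We keep the notation of Section \ref{sec:main} and put $\zeta=\lambda/16$. Both upper bounds rest on the following estimate for a star that is fed along a path.

\begin{lemma}\label{feed}
Let $x_0,\ldots,x_d=h$ be a path that ends at the hub of a star and avoids its leaves. Let $z=\zeta^l$, where $l$ is the distance from $h$ to the nearest infected vertex among $x_1,\ldots,x_{d-1}$, and let $z=0$ if there is none. Put $\tilde\psi=(1-z)\psi$ and $D=1_h1_{\{\psi\le2K\}}$. Then
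$$
\LL\tilde\psi\le KD-\zeta^d\psi1_{x_0}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{star}, the star's own jumps contribute at most $KD-\psi1_h/2$ to $\LL\psi$. If $h$ is healthy and $x_{d-1}$ is infected, the edge between them contributes $-(1-\kappa)\lambda\psi$. So $\LL\psi\le KD-\frac34\lambda\psi1_{x_{d-1}}$, which settles $d=1$.

For $d\ge2$ we have $\LL\tilde\psi=(1-z)\LL\psi-\psi\LL z$. If $l=1$, then $\LL z\ge-\zeta$, and so $\LL\tilde\psi\le KD-\zeta\psi$. If $l\ge2$, then $\LL z\ge\lambda(\zeta^{l-1}-\zeta^l)-\zeta^l\ge\zeta^d$. If $z=0$, then $\LL z\ge\lambda\zeta^{d-1}1_{x_0}$. In each case the claim follows.
\end{proof}

\subsection{Many cousins}

The lower bound in (i) was proved in Section \ref{sec:lower}. For the upper bound, let $s>\gamma$ and choose $\kappa$ so that $\bar s>\gamma$. Fix a vertex $x$ of type $r$. There are $a_r$ paths of length $j$ from $x$ down to hubs, and they meet only at $x$. Keep $m=a_r-1$ of them, and keep a star at the end of each.

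\begin{lemma}\label{many}
For each fixed $B$ and all large $n$, on this graph $P((x,0)\to(x,t))\ge n^{-k-1}$ for all $t\le n^B$.
\end{lemma}

\begin{proof}
Let $\psi_i,\tilde\psi_i,D_i$ be as in Lemma \ref{feed} for the $i$th path, with $x_0=x$, and let $D=\sum_iD_i$. Put
$$
q=\zeta^j,\qquad R=\frac{mq^2}{K}=n^{\bar s-\gamma+o(1)},\qquad v=\frac{\min\{1,mq\}}{100},\qquad \eta=\frac{K}{qv}.
$$
Let $l$ be the distance from $x$ to the nearest infected vertex. Set $Z=\zeta^l$ if $l<j$, and $Z=0$ otherwise. We will use
$$
\Psi=\prod_{i=1}^m\frac{\eta+\tilde\psi_i}{\eta+1},\qquad \Phi=(1-vZ)\Psi.
$$
Call star $i$ \emph{lit} if $\psi_i\le\eta/(1+2\eta)$, and let $L$ be the number of lit stars. Since $\eta\ge100K$ and $K\to0$, we have $D\le L$. The $\tilde\psi_i$ depend on disjoint sets of vertices, and a star that is not lit has $\psi_i/(\eta+\tilde\psi_i)\ge1/(2+2\eta)$. So Lemma \ref{feed} gives
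\beq\label{LPsi}
\frac{\LL\Psi}{\Psi}\le vqD-\frac{q(m-L)}{2(1+\eta)}1_x.
\eeq
Write $\LL Z=Z^+-Z^-$, separating upward and downward jumps. A jump that changes $Z$ multiplies $\Psi$ by a factor in $[1/2,2]$, so
\beq\label{LPhi}
\LL\Phi\le(1-vZ)\LL\Psi-v\Psi\left(\tfrac12Z^+-2Z^-\right).
\eeq

Let $L_0=\min\{m/2,1/\zeta\}$. We claim that $\LL\Phi\le0$ when $L\le L_0$. In that case $qD\le\zeta^{j-1}$, and there are three possibilities.
\begin{itemize}
\item If $Z=0$, then $Z^-=0$ and $Z^+\ge\lambda\zeta^{j-1}D=16qD$.
\item If $1\le l<j$, then $Z^-\le\zeta^l$ and $Z^+\ge15\zeta^l$, while $\zeta^l\ge qD$.
\item If $x$ is infected, then $Z^-\le1$. Also $v(1+\eta)\le mq(1/100+1/R)\le mq/50$, so the right side of \eqref{LPsi} is at most $v-12v$.
\end{itemize}
In each case the claim follows from \eqref{LPsi} and \eqref{LPhi}.

When $L>L_0$, the same two inequalities give $\LL\Phi\le m\Psi$. Each lit star contributes a factor of at most $2\eta/(1+2\eta)$ to $\Psi$. From $m\zeta^2\le1$ we get $L_0v\ge mq/200$, that is, $L_0/\eta\ge R/200$. Since $L_0\to\infty$, Bernoulli's inequality shows that for each fixed $M$ and large $n$
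$$
\frac1\Psi\ge\left(1+\frac1{2\eta}\right)^{L_0}\ge\left(\frac{R}{400M}\right)^M.
$$
Taking $M$ large, we conclude that $\LL\Phi\le vn^{-B}/2$ in every configuration.

Now $\Phi(\{x\})=1-v$, $\Phi(\emptyset)=1$ and $\Phi\ge0$. So the process started from $x$ is alive at time $t\le n^B$ with probability at least $v/2$. Every vertex is within distance $j+1$ of $x$, so $x$ is infected at time $t+1$ with probability at least $C^{-1}v\lambda^{j+1}\ge n^{-k-1}$. Times less than 1 are covered by the event that $x$ does not recover.
\end{proof}

Let $G$ consist of $x$ and its descendants. The vertices $4k+5$ periods below $x$ are the roots of at least $n^{4k+5}$ disjoint copies of $G$, at distance $d=(4k+5)(k+1)$. Apply Lemma \ref{push} with $\tau=n^d$, leaving the path from $x$ to the target out of the graph in Lemma \ref{many}. This gives $p=C^{-1}n^{-2k-2}$, so $n^{4k+5}p^2\to\infty$. Lemma \ref{return} completes the proof of (i). \qed

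\subsection{A fixed number of cousins}

Here $m=a_r\ge2$ is constant, and $\gamma=j<c$.

\mn
{\bf Upper bound.} Let $s>(c+j)/2$, and choose $\kappa$ so that $\bar s>(c+j)/2$. Consider two stars whose hubs $h_1,h_2$ are at distance $2j$, together with the path between them. Let $w=\zeta^{2j}$, so that $K/w\to0$. Define $\tilde\psi_1$ and $\tilde\psi_2$ by using the path in its two directions. By Lemmas \ref{star} and \ref{feed},
$$
\LL(\psi_1\psi_2)\le K(\psi_21_{h_1}+\psi_11_{h_2}),\qquad
\LL(\tilde\psi_1+\tilde\psi_2)\le2K-w(\psi_21_{h_1}+\psi_11_{h_2}).
$$
Hence $\psi_1\psi_2+(K/w)(\tilde\psi_1+\tilde\psi_2)$ has drift at most $2K^2/w$. Starting from $\{h_1\}$, it follows that $E\psi_1\psi_2\le1/2$ up to time
$$
T'=\lfloor w/(16K^2)\rfloor=n^{2\bar s-j+o(1)}.
$$
Inequality \eqref{ode} holds for each star, and $2-\psi_1-\psi_2\ge1-\psi_1\psi_2$. So $P(h_1\in\xi_t)+P(h_2\in\xi_t)\ge1/4$ for $t\le T'$.

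Since $T\lambda^{2j}\to\infty$, Lemmas \ref{star} and \ref{push} show that an infection at either hub produces one at $h_1$ a time $T$ later with probability at least $1/C$. Using this for $t>T$, and Lemma \ref{star} for $t\le T$, we get $P(h_1\in\xi_t)\ge1/C$ for all $t\le T'$.

Let $G$ consist of the common ancestor of $h_1,h_2$ and its descendants, and mark $h_1$. Below $h_1$ there are $N/m$ disjoint copies of $G$ whose marked hubs are at distance $k+1$ from $h_1$. Lemma \ref{push} with $\tau=T'$ gives $p=C^{-1}\min\{1,T'\lambda^{k+1}\}$. Since $2\bar s-j>c$, we have $(N/m)p^2\to\infty$, and Lemma \ref{return} gives local survival.

\mn
{\bf Lower bound.} Let $s>j$, and return to the notation of Section \ref{sec:lower}. Put $\omega=4m\beta^{2j}$ and $\eta=e^{-\nu}/\omega$, both of which tend to 0. Let $\chi_h=\phi_h+\eta e^{-\omega Y_h}$. Since $\LL e^{-\omega Y_h}\ge-\omega e^{-\omega Y_h}\LL Y_h$, inequalities \eqref{LY} and \eqref{Lphi} give
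$$
\LL\chi_h\ge\chi_h\left(\tfrac12\omega1_h-I_h\right).
$$
This is immediate if $h$ is healthy. If $h$ is infected, use $e^{-Y_h}\ge\omega\chi_he^{\nu-Y_h}$ and \eqref{convex}.

A \emph{family} $F$ is the set of $m$ hubs at distance $j$ below a vertex of type $r$. With $h$ ranging over $F$, let $S=\sum1_h$, $Y=\sum Y_h$ and $\Pi=\prod\chi_h$. We have $\sum I_h\le\omega S/4+I$, where $I$ is the contribution of the hubs outside $F$. Each jump moves all the $\chi_h$ in the same direction, and $\prod(1+y_h)\ge1+\sum y_h$ for numbers $y_h\ge-1$ of the same sign. Therefore
$$
\LL\Pi\ge\Pi(\omega S/4-I),\qquad \LL Y\le2\nu S-Y/2+I.
$$
Note that $\eta^me^{-\omega Y}\le\Pi\le2^m$. Define
$$
M=\frac{40\nu}{\omega\eta^m}=n^{j+m(s-j)+o(1)},\qquad V_F=M(\Pi(\emptyset)-\Pi)+Y\ge0.
$$
If $Y\le1/\omega$, then $M\Pi\omega S/4\ge3\nu S$. If $Y>1/\omega$, then $Y/2\ge3\nu S$. In both cases
$$
\LL V_F\le-\nu S+(2^mM+1)I.
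$$
Now sum over families with the weights $\rho$, as in Section \ref{sec:lower}. The term $i=r$ is absent from \eqref{sigma}, so there is no local survival if
$$
j+m(s-j)<\min\{c,\,j+\ep\}.
$$
This holds for some $s>j$, which proves (ii). \qed

\medskip
For the $(1,1,2,n)$ tree the terms with $i<r$ in \eqref{sigma} vanish, so the last condition becomes $1+2(s-1)<3/2$, or $s<5/4$. This matches the upper bound $(c+\gamma)/2$.

\end{document}
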